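\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\cum}{\mathrm{cum}}
\newcommand{\Id}{\mathrm{Id}}

\title{The bias of the estimated complete periodogram:\\ A linear equation approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The complete periodogram removes the bias of the periodogram by extending one of its two Fourier transforms with best linear predictors. Das, Subba Rao and Yang showed that the bias, in the sense of Bartlett, stays below order $1/n$ when the predictors come from a fitted AR$(p)$ model. We give a short proof of their theorem. If the autoregressive filter is rescaled to have response one at the frequency of interest, then the complete periodogram is an affine function of the filter, and the estimated filter solves a linear equation. Iterating this equation gives the required expansion to every order, and no derivatives are needed. The proof requires only $p^{2}/n\rightarrow0$ and also covers the tapered and integrated estimators. The error of the AR$(p)$ approximation is computed exactly from the Yule--Walker equations. This computation shows that one variance bound in the original paper needs an extra term when $p$ grows slowly.
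\end{abstract}

\section{Introduction}

Since the work of \cite{sch06} on sunspots, the periodogram has been the usual starting point for studying a time series in the frequency domain. Let $\{X_t\}_{t\in\mathbb Z}$ be a real, zero mean, stationary time series with autocovariances $c(r)$ and spectral density $f(\omega)=\sum_r c(r)e^{ir\omega}$. The periodogram of $X_1,\ldots,X_n$ is the squared modulus of the discrete Fourier transform (DFT)
\[
J_n(\omega)=n^{-1/2}\sum_{t=1}^nX_te^{it\omega}.
\]
Its bias is typically of order $n^{-1}$, with a large constant when $f$ has sharp peaks. The classical remedy is to taper the data; see \cite{bri81} and \cite{dah88}.

Another remedy comes from \cite{sy21}. Write $\widehat X_{\tau,n}$ for the best linear predictor of $X_\tau$ from $X_1,\ldots,X_n$. The predictive DFT and the complete periodogram are
\[
\widehat J_n(\omega;f)=n^{-1/2}\sum_{\tau\notin\{1,\ldots,n\}}\widehat X_{\tau,n}e^{i\tau\omega},
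\qquad
I_n(\omega;f)=\big[J_n(\omega)+\widehat J_n(\omega;f)\big]\overline{J_n(\omega)}.
\]
Since $\Ex[\widehat X_{\tau,n}X_t]=c(t-\tau)$ for $1\le t\le n$, we have $\Ex[I_n(\omega;f)]=f(\omega)$ exactly. The predictors depend on $f$, so \cite{dsy20} (DSY below, numbered as in the arXiv version) take them from an AR$(p)$ model fitted by the Yule--Walker method. Their main theorem, Theorem 2.3, says that fitting the model adds a term with mean $O(p^3/n^2)$ and variance $O(p^4/n^2)$, plus a remainder that is small in probability. Their Corollary 2.1 combines this with the error of the AR$(p)$ approximation.

The proof in DSY, which is the only one we know of, treats the predictive DFT as a ratio of two nonlinear functions of the autocovariances. It makes a Taylor expansion, bounds the mixed partial derivatives at a random intermediate point, and studies the resulting terms one at a time. The approximation error is handled through an intermediate AR$(\infty)$ periodogram and a Baxter inequality for multistep predictors. Inequalities of that kind are developed in \cite{sy21} and \cite{yan24}.

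Our aim is to prove these results more simply. There are three changes.
\begin{itemize}
\item[(a)] We absorb the denominator of the ratio into the filter. The estimation error then obeys one linear equation (Lemma \ref{lem:key}), which replaces the Taylor expansion and all the derivative bounds.
\item[(b)] All terms of the expansion are bounded together, by counting the blocks of a partition.
\item[(c)] We study the approximation error through its covariances with the observations, which have a closed form. Neither the AR$(\infty)$ periodogram nor a multistep Baxter inequality is used.
\end{itemize}
We keep two ideas from DSY: to expand in the sample autocovariances, and to use the fact that a cumulant involving an observation at a fixed time is unusually small. Perturbation of Yule--Walker equations of growing order goes back to \cite{ber74}, and filters with response one at a given frequency are familiar from \cite{cap69}. The supporting tools, the norm inequality of \cite{bax63} and some moment bounds, are classical in nature, and we include their proofs.

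Section \ref{sec:complete} contains the linear equation and the results at a single frequency, together with a correction to a variance bound in DSY. Section \ref{sec:int} treats integrated periodograms. The remaining proofs are in the appendix.

\section{The estimated complete periodogram}\label{sec:complete}

\subsection{The AR$(p)$ model and a linear equation}

Let $\Gamma_N$ be the $N\times N$ matrix with entries $c(s-t)$. Fix $1\le p<n$ and put $\Gamma=\Gamma_{p+1}$, with rows and columns indexed by $0,\ldots,p$. Define $\widehat\Gamma$ in the same way from $\widehat c_n(j)=n^{-1}\sum_{t=1}^{n-|j|}X_tX_{t+|j|}$. We collect the best fitting AR$(p)$ coefficients and their Yule--Walker estimators in the filters
\[
\alpha=(1,-a_{1,p},\ldots,-a_{p,p})',\qquad
\widehat\alpha=(1,-\widehat a_{1,p},\ldots,-\widehat a_{p,p})'.
\]
The Yule--Walker equations say that $\Gamma\alpha$ and $\widehat\Gamma\widehat\alpha$ are multiples of $e_0=(1,0,\ldots,0)'$. If all the observations are zero we take $\widehat\alpha=e_0$.

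For a sequence $x$ write $x(\omega)=\sum_jx_je^{-ij\omega}$. It is a standard property of the Yule--Walker equations that $\alpha(\omega)$ and $\widehat\alpha(\omega)$ never vanish (see \citealp{kpp11}, Section 2). Let $f_p$ and $\widehat f_p$ be the spectral densities of the two AR$(p)$ models. \cite{sy21} show that
\begin{equation}\label{eq:JAR}
\widehat J_n(\omega;f_p)=n^{-1/2}\sum_{j=1}^p\sum_{\ell=1}^j a_{j,p}
\bigg[\frac{e^{i(\ell-j)\omega}}{\alpha(\omega)}X_\ell
+\frac{e^{i(n+1-\ell+j)\omega}}{\overline{\alpha(\omega)}}X_{n+1-\ell}\bigg].
\end{equation}
For our purposes this may be taken as a definition. The same formula with estimated coefficients defines $\widehat J_n(\omega;\widehat f_p)$. Putting these in place of $\widehat J_n(\omega;f)$ gives $I_n(\omega;f_p)$ and the estimated complete periodogram $I_n(\omega;\widehat f_p)$.

Now fix $\omega$ and rescale the two filters:
\[
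w=\alpha/\alpha(\omega),\qquad \widehat w=\widehat\alpha/\widehat\alpha(\omega).
\]
With $v=(1,e^{-i\omega},\ldots,e^{-ip\omega})'$ we have $v'w=v'\widehat w=1$, where the prime denotes transposition without conjugation. Formula (\ref{eq:JAR}) becomes $\widehat J_n(\omega;f_p)=n^{-1/2}B(w)$, and likewise $\widehat J_n(\omega;\widehat f_p)=n^{-1/2}B(\widehat w)$, where
\begin{equation}\label{eq:B}
B(x)=-\sum_{j=1}^p\bigg[x_je^{-ij\omega}\sum_{t=1}^jX_te^{it\omega}
+\overline{x_j}\,e^{ij\omega}\sum_{t=n+1-j}^nX_te^{it\omega}\bigg].
\end{equation}
The map $B$ is linear over $\mathbb R$, so it is enough to understand $\widehat w-w$.

\begin{lemma}\label{lem:key}
Suppose $\Gamma$ is invertible. Let $D=\widehat\Gamma-\Gamma$ and $Q=(wv'-\Id)\Gamma^{-1}$. Then
\begin{equation}\label{eq:key}
\widehat w=w+QD\widehat w.
\end{equation}
\end{lemma}
PROOF. The vector $\Gamma^{-1}e_0$ is a multiple of $w$ and $v'w=1$, so $Qe_0=0$. Since $\widehat\Gamma\widehat w$ is a multiple of $e_0$,
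\[
0=Q\widehat\Gamma\widehat w=(wv'-\Id)\widehat w+QD\widehat w=w-\widehat w+QD\widehat w.
\]
This is (\ref{eq:key}). \hfill$\Box$

\vspace{1em}

The matrix $Q$ is deterministic and $D$ is linear in the errors $\widehat c_n(j)-c(j)$. Substituting (\ref{eq:key}) into itself therefore expands $\widehat w$ in these errors, with an exact remainder:
\begin{equation}\label{eq:iterate}
\widehat w-w=\sum_{k=1}^{r-1}(QD)^kw+(QD)^r\widehat w,\qquad r\ge1.
\end{equation}

\subsection{Assumptions}

We work under the two assumptions of DSY.

\begin{assumption}\label{as:A}
\begin{itemize}
\item[(i)] $f$ is bounded and strictly positive.
\item[(ii)] $\sum_r|r|^K|c(r)|<\infty$ for some $K\ge1$.
\end{itemize}
\end{assumption}

\begin{assumption}\label{as:B}
$\Ex|X_t|^{2m}<\infty$. For $2\le q\le2m$, the cumulant
\[
\kappa_q(s_1,\ldots,s_{q-1})=\cum(X_t,X_{t+s_1},\ldots,X_{t+s_{q-1}})
\]
does not depend on $t$ and is absolutely summable over $\mathbb Z^{q-1}$.
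\end{assumption}

The case $q=2$ makes $f$ continuous, so that $\min f>0$ under Assumption \ref{as:A}(i). For complex $Y$ we write $\var[Y]=\Ex|Y-\Ex Y|^2$. The order $p=p(n)$ is deterministic and may stay bounded.

\subsection{The approximation and estimation errors}

We first bound the effect of replacing $f$ with $f_p$.

\begin{theorem}\label{thm:approx}
Suppose Assumptions \ref{as:A} and \ref{as:B} (with $m=2$) hold, and let $\Delta_1(\omega)=I_n(\omega;f_p)-I_n(\omega;f)$. Then
\[
\sup_\omega|\Ex[\Delta_1(\omega)]|=O\Big(\frac1{np^{K-1}}\Big),\qquad
\sup_\omega\var[\Delta_1(\omega)]=O\Big(\frac1{np^{2K-1}}\Big).
\]
\end{theorem}
PROOF. See Appendix \ref{app:main}. \hfill$\Box$

\vspace{1em}

The next result is the main theorem of DSY (their Theorem 2.3).

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:A}(i) and \ref{as:B} hold with an even $m\ge4$, and $p^2/n\rightarrow0$. Then
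\[
I_n(\omega;\widehat f_p)=I_n(\omega;f_p)+\Delta_2(\omega)+R_n(\omega),
\]
where $\Delta_2(\omega)$ consists of the terms of degree $1,\ldots,m/2-1$ in the errors $\widehat c_n(j)-c(j)$,
\[
\sup_\omega|\Ex[\Delta_2(\omega)]|=O\Big(\frac{p^3}{n^2}\Big),\qquad
\sup_\omega\var[\Delta_2(\omega)]=O\Big(\frac{p^4}{n^2}\Big),
\]
and $\sup_\omega|R_n(\omega)|=O_p\big((p^2/n)^{m/4}\big)$.
\end{theorem}
PROOF. See Appendix \ref{app:main}. \hfill$\Box$

\vspace{1em}

DSY take $m\ge6$. Their statement displays no condition on $p$, but its proof relies on their Lemma A.2, which assumes $p^3/n\rightarrow0$. The weaker condition $p^2/n\rightarrow0$ covers the whole range in which the bound on $R_n$ tends to zero.

\begin{corollary}\label{cor:bias}
Suppose Assumptions \ref{as:A} and \ref{as:B} hold with an even $m\ge4$, and $p^2/n\rightarrow0$. Then, uniformly in $\omega$,
\[
I_n(\omega;\widehat f_p)=I_n(\omega;f)+\Delta(\omega)+O_p\Big(\frac{p^{m/2}}{n^{m/4}}\Big),
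\]
where $\Delta=\Delta_1+\Delta_2$ satisfies
\[
\sup_\omega|\Ex[\Delta(\omega)]|=O\Big(\frac1{np^{K-1}}+\frac{p^3}{n^2}\Big),\qquad
\sup_\omega\var[\Delta(\omega)]=O\Big(\frac1{np^{2K-1}}+\frac{p^4}{n^2}\Big).
\]
\end{corollary}
PROOF. Add the decompositions in Theorems \ref{thm:approx} and \ref{thm:main}. \hfill$\Box$

\vspace{1em}

As $I_n(\omega;f)$ is unbiased, $\Ex[\Delta(\omega)]$ is the bias of the estimator once the remainder is discarded. DSY call this the bias in the sense of Bartlett. It is $o(n^{-1})$ if $K>1$, $p\rightarrow\infty$ and $p^3/n\rightarrow0$.

\begin{remark}[A correction]\label{rem:corr}
Corollary 2.1 of DSY has the same mean and remainder as above, but gives the variance as $O(p^4/n^2)$. Our bound reduces to this when $n=O(p^{2K+3})$. That range includes the order $p\asymp n^{1/(2K+1)}$ which DSY associate with the AIC. Without some lower bound on $p$, their variance bound is false: Appendix \ref{app:int} gives a Gaussian MA$(1)$ counterexample. The discrepancy comes from the proof of their Theorem A.1, where the formula for the variance of a quadratic form with a real symmetric matrix is applied to a matrix that is not symmetric. Their Theorem 2.3 does not use that step.
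\end{remark}

\subsection{Tapering}

Let $h_{t,n}$ be real weights with $\sum_{t=1}^nh_{t,n}=n$ and $\sup_{t,n}|h_{t,n}|<\infty$. The tapered complete periodogram of DSY is
\begin{equation}\label{eq:taper}
I_{\underline h,n}(\omega;\cdot)=n^{-1/2}\big[J_n(\omega)+\widehat J_n(\omega;\cdot)\big]\overline{S(\omega)},
\qquad S(\omega)=\sum_{t=1}^nh_{t,n}X_te^{it\omega}.
\end{equation}
The condition on the sum of the weights keeps $I_{\underline h,n}(\omega;f)$ unbiased.

\begin{corollary}\label{cor:taper}
Theorems \ref{thm:approx} and \ref{thm:main} and Corollary \ref{cor:bias} hold with $I_{\underline h,n}$ in place of $I_n$.
\end{corollary}
PROOF. The proofs in Appendix \ref{app:main} are written for general weights. \hfill$\Box$

\section{Integrated periodogram estimators}\label{sec:int}

Autocovariances and many other parameters have the form $(2\pi)^{-1}\int_0^{2\pi}g(\omega)f(\omega)d\omega$. Let $\nu$ be the uniform probability measure either on $[0,2\pi]$ or on the frequencies $\{2\pi k/n\}_{k=1}^n$, and put
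\[
A_n(g;\cdot)=\int g(\omega)I_{\underline h,n}(\omega;\cdot)\,d\nu(\omega).
\]
Then $A_n(g;\widehat f_p)$ is the estimator of such a parameter proposed by DSY.

\begin{theorem}\label{thm:int}
Suppose the assumptions of Corollary \ref{cor:bias} hold and $g$ is bounded and measurable. Then
\[
A_n(g;\widehat f_p)=A_n(g;f)+\Delta(g)+O_p\Big(\frac{p^{m/2}}{n^{m/4}}\Big),
\]
where $\Ex[\Delta(g)]=O\big((np^{K-1})^{-1}+p^3/n^2\big)$ and $\var[\Delta(g)]=O\big((np^{K-1})^{-2}+p^4/n^3\big)$.
\end{theorem}
PROOF. See Appendix \ref{app:int}. \hfill$\Box$

\vspace{1em}

This contains Theorem 3.1 of DSY, where $g$ is continuously differentiable and the last term of the variance is $p^6/n^3$. In particular, that theorem needs no correction.

\appendix

\section{Proofs}

Appendix \ref{app:main} proves the results at a single frequency. Appendix \ref{app:int} treats the integrated estimators and the counterexample. Both use the two lemmas in Appendix \ref{app:tech}, whose proofs are independent of the rest.

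We write $|x|_q$ for the $\ell_q$-norm of a vector or sequence, $|A|_1$ for the induced $\ell_1$-norm of a matrix, and $\|Y\|_q=(\Ex|Y|^q)^{1/q}$. Vectors are extended by zeros to sequences on $\mathbb Z$. The norm $|x|_{1,K}=\sum_j(1+|j|)^K|x_j|$ is submultiplicative under convolution, which is denoted by $*$. Constants $C$ do not depend on $n$, $p$, $\omega$, or on any time or lag index. We work with (\ref{eq:taper}) throughout; the untapered case is $h_{t,n}\equiv1$.

\subsection{Proof of Theorems \ref{thm:approx} and \ref{thm:main}}\label{app:main}

\noindent{\bf PROOF of Theorem \ref{thm:approx}}. We have $\Delta_1=n^{-1}Z\overline S$, where $Z=B(w)-n^{1/2}\widehat J_n(\omega;f)$ is a linear combination of the entries of $\underline X=(X_1,\ldots,X_n)'$. Hence
\begin{equation}\label{eq:Z}
Z=\gamma'\Gamma_n^{-1}\underline X,\qquad\text{where }\gamma_t=\Ex[ZX_t],\quad 1\le t\le n.
\end{equation}
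To compute $\gamma_t$, put $\rho=\alpha*c$. Recall that $\Ex[\widehat X_{\tau,n}X_t]=c(t-\tau)$ and $\sum_jw_je^{-ij\omega}=1$. So the first half of (\ref{eq:B}) and the predictors with $\tau\le0$ together contribute
\[
-\sum_{j=0}^pw_je^{-ij\omega}\sum_{\tau\le j}c(t-\tau)e^{i\tau\omega}=-e^{it\omega}u_t,
\qquad u_t=\frac1{\alpha(\omega)}\sum_{k\ge t}\rho_ke^{-ik\omega},
\]
where we substituted $k=t-\tau+j$. Reversing time gives the contribution of the other boundary, and
\begin{equation}\label{eq:gamma}
\gamma_t=-e^{it\omega}\big(u_t+\overline{u_{n+1-t}}\big).
\end{equation}

The Yule--Walker equations say that $\rho_1=\cdots=\rho_p=0$. By Lemma \ref{lem:baxter}, $|\alpha(\omega)|^{-1}\le C$ and $|\rho|_{1,K}\le|\alpha|_{1,K}|c|_{1,K}\le C$. Therefore
\begin{equation}\label{eq:gammabound}
|\gamma_t|\le C\sum_{k>p}|\rho_k|\le Cp^{-K},\qquad
\sum_{t=1}^n\sup_\omega|\gamma_t|\le C\sum_{k>p}k|\rho_k|\le Cp^{1-K}.
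\end{equation}
The second bound gives $|\Ex[\Delta_1]|\le Cn^{-1}|\gamma|_1\le Cn^{-1}p^{1-K}$. The two together give $|\gamma|_2^2\le Cp^{1-2K}$. The eigenvalues of $\Gamma_n$ are at least $\min f$, so (\ref{eq:Z}) and Lemma \ref{lem:mom}(i) yield
\[
\Ex|\Delta_1|^2\le n^{-2}\|Z\|_4^2\|S\|_4^2\le Cn^{-1}|\gamma|_2^2\le Cn^{-1}p^{1-2K},
\]
as required. \hfill$\Box$

\vspace{1em}

\noindent{\bf PROOF of Theorem \ref{thm:main}}. The estimation error equals $n^{-1}\overline S\,B(\widehat w-w)$. By (\ref{eq:iterate}) with $r=m/2$, it is $\Delta_2+R_n$, where
\[
\Delta_2=\sum_{k=1}^{m/2-1}T_k,\qquad
T_k=n^{-1}\overline S\,B\big((QD)^kw\big),\qquad
R_n=n^{-1}\overline S\,B\big((QD)^{m/2}\widehat w\big).
\]
Lemma \ref{lem:baxter} with $K=0$ gives $|w|_1\le C$ and $|Q|_1\le(1+|w|_1)|\Gamma^{-1}|_1\le C_0$, say.

Put $d_j=\widehat c_n(j)-c(j)$. Then $D=\sum_{j=0}^pd_jH_j$, where $H_j$ has entries $1\{|s-t|=j\}$ and $|H_j|_1\le2$. By (\ref{eq:B}), $B(x)$ is a combination of the first $p$ and last $p$ observations, with coefficients of modulus at most $2|x|_1$. The $d_j$ are real, so multiplying out $(QD)^k$ gives
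\begin{equation}\label{eq:Tk}
T_k=\frac1n\sum_{\ell}\sum_{j_1,\ldots,j_k=0}^p\beta_{\ell,j_1,\ldots,j_k}(\omega)\,X_\ell\,\overline S\,d_{j_1}\cdots d_{j_k},
\end{equation}
where $\ell$ takes at most $2p$ values and the coefficients $\beta$ are deterministic with $|\beta|\le C$.

\vspace{0.5em}
\noindent\underline{The mean}. By (\ref{eq:Tk}) and Lemma \ref{lem:mom}(iii), for $1\le k<m$ and $p^2\le n$,
\begin{equation}\label{eq:mean}
|\Ex[T_k]|\le C\,\frac pn\cdot\frac{p^k}{n^{\lceil k/2\rceil}}
\le C\,\frac pn\Big(\frac{p^2}n\Big)^{\lceil k/2\rceil}\le C\,\frac{p^3}{n^2}.
\end{equation}

\noindent\underline{The variance}. By Lemma \ref{lem:mom}(i) and (ii), $\|X_\ell\overline S\|_m\le Cn^{1/2}$ and $\|d_j\|_m\le Cn^{-1/2}$. For $k+1\le m/2$, H\"older's inequality in (\ref{eq:Tk}) gives
\begin{equation}\label{eq:var}
\|T_k\|_2\le Cn^{-1}p^{k+1}n^{1/2}n^{-k/2}=C(p^2/n)^{(k+1)/2}\le Cp^2/n.
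\end{equation}

\noindent\underline{The remainder}. Let $\eta=\sum_{j=0}^p|d_j|$, so that $\|\eta\|_m\le Cpn^{-1/2}\rightarrow0$ and $|QD|_1\le2C_0\eta$ for all $\omega$. The event $G=\{2C_0\eta\le1/2\}$ has probability tending to one. On $G$, equation (\ref{eq:key}) gives $|\widehat w|_1\le2|w|_1$, and so by (\ref{eq:B})
\[
\sup_\omega|R_n|\le C\eta^{m/2}\cdot n^{-1}M\sup_\omega|S|,
\]
where $M$ is the supremum, over $\omega$ and $j\le p$, of the moduli of the two inner sums in (\ref{eq:B}). Lemma \ref{lem:mom}(iv) gives $\Ex\sup_\omega|S|^8\le Cn^5$ and $\Ex M^8\le C\sum_{j\le p}j^5\le Cp^6$. Thus $n^{-1}M\sup_\omega|S|=O_p((p^2/n)^{3/8})=o_p(1)$. Since $\eta^{m/2}=O_p((p^2/n)^{m/4})$, the proof is complete. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:int} and Remark \ref{rem:corr}}\label{app:int}

\noindent{\bf PROOF of Theorem \ref{thm:int}}. Set $\Delta(g)=\int g(\Delta_1+\Delta_2)d\nu$. The bounds for the mean and the remainder follow by integrating the uniform bounds above.

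For the variance, note that the functions $e^{it\omega}$, $1\le t\le n$, are orthonormal in $L_2(\nu)$. By Bessel's inequality and Lemma \ref{lem:mom}(i), every bounded deterministic function $\beta$ satisfies
\begin{equation}\label{eq:bessel}
\Big\|\int g\beta\,\overline S\,d\nu\Big\|_{2m}\le C\sup_\omega|\beta(\omega)|.
\end{equation}
Integrating (\ref{eq:Tk}) therefore removes the factor $n^{1/2}$ from (\ref{eq:var}), and $\|\int gT_k\,d\nu\|_2\le Cp^2n^{-3/2}$. Next, by (\ref{eq:Z}), $Z=\sum_t\gamma_tY_t$ with $Y=\Gamma_n^{-1}\underline X$. The $Y_t$ do not depend on $\omega$, and $\|Y_t\|_4\le C$ by Lemma \ref{lem:mom}(i). So (\ref{eq:bessel}) and (\ref{eq:gammabound}) give
\[
\Big\|\int g\Delta_1d\nu\Big\|_2\le\frac1n\sum_{t=1}^n\|Y_t\|_4\Big\|\int g\gamma_t\overline S\,d\nu\Big\|_4\le\frac C{np^{K-1}}.
\]
Adding these bounds proves the theorem. \hfill$\Box$

\vspace{1em}

\noindent{\bf The counterexample in Remark \ref{rem:corr}}. Let $X_t=\varepsilon_t+\varepsilon_{t-1}/2$ with independent standard normal $\varepsilon_t$. Both assumptions hold for all $K$ and $m$. Take $\omega=0$ and $h_{t,n}\equiv1$. Here $\rho_k=\frac12\alpha_{k-1}+\frac54\alpha_k+\frac12\alpha_{k+1}$, which vanishes for $k>p+1$. Also $\rho_{p+1}\ne0$, since otherwise the equations $\rho_{p+1}=\cdots=\rho_1=0$ would force $\alpha_0=0$. By (\ref{eq:gamma}), for $n>p+1$ the covariance $\gamma_1=-\rho_{p+1}/\alpha(0)$ is nonzero and depends only on $p$. For example, $\gamma_1=1/3$ when $p=1$.

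Let $p$ be fixed, or let it tend to infinity so slowly that $p$ and $1/|\gamma_1|$ are $O(\log n)$. We have $\Delta_1(0)=n^{-1/2}ZJ_n(0)$, where $Z$ and $J_n(0)$ are normal with $\var[Z]\ge\gamma_1^2/c(0)$ and $\var[J_n(0)]\ge\min f$. Hence
\[
P\big(|\Delta_1(0)|\le n^{-3/4}\big)\le P\big(|Z|\le n^{-1/8}\big)+P\big(|J_n(0)|\le n^{-1/8}\big)\rightarrow0.
\]
If Corollary \ref{cor:bias} held with variance $O(p^4/n^2)$, for any choice of $\Delta$, then subtracting the decomposition in Theorem \ref{thm:main} would give $\Delta_1(0)=O_p(p^2/n)$. This is a contradiction. \hfill$\Box$

\subsection{Technical lemmas}\label{app:tech}

The first lemma and the argument for it are due to \cite{bax62,bax63}. We start from the classical spectral factorization: if $f>0$ and $|c|_{1,K}<\infty$ for some $K\ge0$, then $f(\omega)=\sigma^2|\phi(\omega)|^{-2}$, where $\phi$ is a real sequence supported on $j\ge0$ with $\phi_0=1$ and $|\phi|_{1,K}<\infty$, and $\phi$ has an absolutely summable convolution inverse $\psi$ supported on $j\ge0$. See \cite{kpp11}, Lemma 2.1 and Corollary 2.1; the summability of $\psi$ is Wiener's lemma.

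\begin{lemma}\label{lem:baxter}
Suppose $f>0$ and $|c|_{1,K}<\infty$ for some $K\ge0$. Then, for all $N$, $p$ and $\omega$,
\[
|\Gamma_N^{-1}|_1\le C,\qquad|\alpha|_{1,K}\le C,\qquad|\alpha(\omega)|^{-1}\le C.
\]
\end{lemma}
PROOF. Each $\Gamma_N$ is invertible and each $\alpha(\cdot)$ has no zeros, so we may assume that $N$ and $p$ are large. Put $\epsilon_N=\sum_{j>N}|\phi_j|$. By the factorization, $(\phi*c)_j=\sigma^2\psi_{-j}$, which vanishes for $j>0$.

Let $x$ be supported on $[1,N]$. Split $y=c*x$ into its parts $y^-$, $y^0=\Gamma_Nx$ and $y^+$, on $j\le0$, $1\le j\le N$ and $j>N$ respectively. The sequence $\phi*y=(\phi*c)*x$ vanishes for $j>N$. So $\phi*y^+$, which is supported on $j>N$, agrees there with $-\phi*(y^0+y^-)$. Hence
\[
|y^+|_1\le|\psi|_1|\phi*y^+|_1\le|\psi|_1\big(|\phi|_1|y^0|_1+\epsilon_N|y^-|_1\big).
\]
Reversing time gives the same bound with $y^+$ and $y^-$ exchanged. When $|\psi|_1\epsilon_N\le1/2$, adding the two yields $|y|_1\le C|y^0|_1$. Thus $|x|_1\le\sigma^{-2}|\phi|_1^2|y|_1\le C|\Gamma_Nx|_1$, which is the first claim.

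Now let $x$ be the part of $\alpha-\phi$ on $[1,p]$. The rest of $\alpha-\phi$ has $\ell_1$-norm $\epsilon_p$, and $c*(\alpha-\phi)$ vanishes on $[1,p]$. Therefore $|\Gamma_px|_1\le|c|_1\epsilon_p$, and the first claim gives $|\alpha-\phi|_1\le C\epsilon_p$. It follows that $|\alpha|_{1,K}\le|\phi|_{1,K}+C(1+p)^K\epsilon_p\le C$ and $|\alpha(\omega)|\ge|\psi|_1^{-1}-C\epsilon_p$. \hfill$\Box$

\vspace{1em}

The second lemma collects the moment bounds. Recall that $d_j=\widehat c_n(j)-c(j)$ and that $S$ is defined in (\ref{eq:taper}).

\begin{lemma}\label{lem:mom}
Suppose Assumption \ref{as:B} holds with an even $m\ge2$.
\begin{itemize}
\item[(i)] $\|\sum_tx_tX_t\|_{2m}\le C|x|_2$ for every deterministic complex vector $x$.
\item[(ii)] $\|d_j\|_m\le Cn^{-1/2}$ for $0\le j\le n^{1/2}$.
\item[(iii)] $\sum_{j_1,\ldots,j_k=0}^p|\Ex[X_\ell\,\overline S\,d_{j_1}\cdots d_{j_k}]|\le Cp^kn^{-\lceil k/2\rceil}$ for $1\le k<m$ and all $\ell$.
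\item[(iv)] If $m\ge4$ and $V(\omega)=\sum_tx_tX_te^{it\omega}$ is a sum over $N$ consecutive times with deterministic $|x_t|\le C$, then $\Ex\sup_\omega|V(\omega)|^8\le CN^5$.
\end{itemize}
\end{lemma}
PROOF. We use the fact that a joint moment is the sum, over all partitions of the variables, of the products of the cumulants of the blocks.

(i) We may take $x$ real. The sum has mean zero. For $2\le q\le 2m$, H\"older's inequality bounds its $q$th cumulant by $|\kappa_q|_1|x|_q^q\le C|x|_2^q$. So its $2m$th moment is at most $C|x|_2^{2m}$.

For (ii) and (iii), let each of $U^{(1)}_t,\ldots,U^{(r)}_t$ be either $X_t$ or a product $X_tX_{t+j}$ with its own lag $j$. Suppose $r\ge2$ and there are at most $2m$ factors in all. Then, uniformly in $t_1$ and the lags,
\begin{equation}\label{eq:cum}
\sum_{t_2,\ldots,t_r\in\mathbb Z}\big|\cum\big(U^{(1)}_{t_1},\ldots,U^{(r)}_{t_r}\big)\big|\le C.
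\end{equation}
Indeed, by the formula of \cite{ls59} (\citealp{bri81}, Theorem 2.3.2), this cumulant is the sum of the products of block cumulants over those partitions of the factors whose blocks link all $r$ variables. Fix such a partition. Because it links all the variables, the time differences within its blocks determine $t_2,\ldots,t_r$. Its contribution to (\ref{eq:cum}) is therefore at most a product of norms $|\kappa_q|_1$.

By (\ref{eq:cum}), a joint cumulant of two or more of the variables $X_\ell,\overline S,nd_{j_1},nd_{j_2},\ldots$ is $O(n)$, and it is $O(1)$ if $X_\ell$ is among them. The first order cumulants are $\Ex X_\ell=\Ex\overline S=0$ and $\Ex[nd_j]=-jc(j)$.

(ii) A partition of $m$ variables without singletons has at most $m/2$ blocks. So the $m$th central moment of $nd_j$ is $O(n^{m/2})$. Also $|\Ex[nd_j]|\le c(0)n^{1/2}$.

(iii) Expand $\Ex[X_\ell\,\overline S\,(nd_{j_1})\cdots(nd_{j_k})]$ over partitions. In a nonzero term, the block of $X_\ell$ contains another variable and contributes $O(1)$. At most $k$ variables remain, and they form at most $\lfloor k/2\rfloor$ blocks of size two or more. The moment is thus bounded by
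\[
Cn^{\lfloor k/2\rfloor}\prod_{s=1}^k\big(1+j_s|c(j_s)|\big).
\]
Divide by $n^k$ and use $\sum_{j=0}^p(1+j|c(j)|)\le Cp$.

(iv) The trigonometric polynomial $V^4$ has at most $4N$ terms. The Cauchy--Schwarz inequality and Parseval's identity give $\sup_\omega|V|^8\le4N(2\pi)^{-1}\int_0^{2\pi}|V|^8d\omega$, which is a case of Nikolskii's inequality. By (i), $\Ex|V(\omega)|^8\le CN^4$. \hfill$\Box$

\end{document}
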